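# A short proof of the a priori estimates for compressible Euler flow under an elastic plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kukavica, Nečasová and Tuffaha proved $H^3$ a priori estimates for the compressible Euler equations coupled to a damped plate. We give a short, self-contained proof. Written in terms of the pressure and the Piola transform of the velocity, the system is symmetric and its coupling conditions are linear, so all boundary terms cancel exactly. Normal derivatives are then recovered by pointwise algebra. A brief additional argument shows that the estimates also hold without damping.

## 1. Introduction

### The system

We use the formulation of [KNT]. Let $\Omega=\mathbb T^2\times(0,1)$, with bottom $\Gamma_0$ and top $\Gamma_1$. The subscript $h$ refers to the variables $x_1,x_2$. The unknowns are the velocity $v$, the density $R$ and the plate displacement $w$. The pressure is $q=p(R)$, where $p$ is smooth and
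$$0<c_1\le p'\le c_2\quad\text{on }[m_0/2,\,2M_0],\qquad 0<m_0\le M_0 .$$

Let $\psi$ be harmonic in $\Omega$, with $\psi=1+w$ on $\Gamma_1$ and $\psi=0$ on $\Gamma_0$. The map $\eta=(x_1,x_2,\psi)$ sends $\Omega$ to the fluid domain. Put
$$J=\partial_3\psi,\qquad b=\begin{pmatrix}J&0&0\\0&J&0\\-\partial_1\psi&-\partial_2\psi&1\end{pmatrix},\qquad a=J^{-1}b=(\nabla\eta)^{-1},$$
$$U=bv,\qquad X=J^{-1}(U-\psi_te_3),\qquad D=\partial_t+X\cdot\nabla,\qquad \nabla^a=a^T\nabla .$$
Thus $D$ and $\nabla^a$ are the material derivative and the physical gradient, pulled back by $\eta$. The system is
$$R\,Dv+\nabla^aq=0,\qquad DR+R\,\nabla^a\!\cdot v=0\qquad\text{in }\Omega,\tag{1}$$
$$w_{tt}+\Delta_h^2w-\nu\Delta_hw_t=q\qquad\text{on }\Gamma_1,\tag{2}$$
$$U_3=w_t\ \text{ on }\Gamma_1,\qquad U_3=v_3=0\ \text{ on }\Gamma_0,\tag{3}$$
with $(v,R,w,w_t)|_{t=0}=(v_0,R_0,0,w_1)$. The following is the main theorem of [KNT].

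**Theorem 1.** *Let $\nu=1$, and let $(v,R,w)$ be a smooth solution on $[0,T]$ with $m_0\le R_0\le M_0$ and*
$$\|v_0\|_{H^3},\ \|R_0\|_{H^3},\ \|R_0\|_{H^4(\Gamma_1)},\ \|w_1\|_{H^6(\Gamma_1)},\ \|R_t(0)\|_{H^2(\Gamma_1)}\le M.\tag{4}$$
*There are $T_0>0$ and $K$, depending only on $M,m_0,M_0,p$, such that for $0\le t\le T'=\min\{T,T_0\}$ and $j=0,1,2,3$,*
$$\|\partial_t^jv\|_{H^{3-j}}+\|\partial_t^jR\|_{H^{3-j}}+\|\partial_t^jw\|_{H^{5-j}(\Gamma_1)}+\|\partial_t^4w\|_{L^2(\Gamma_1)}+\nu\int_0^{T'}\|\partial_t^4w\|_{H^1(\Gamma_1)}^2\,ds\le K,\tag{5}$$
$$\|\partial_t^j\psi\|_{H^{5.5-j}}+\|\partial_t^ja\|_{H^{4.5-j}}+\|\partial_t^jb\|_{H^{4.5-j}}\le K.\tag{6}$$

**The last norm in (4).** In [KNT], the condition $R_t(0)|_{\Gamma_1}\in H^2$ is not displayed in Theorem 2.1. It is imposed as a standing assumption in Section 3, where its norm is part of the initial energy. Listing it loses no generality, because the conclusion implies it. Indeed, (2) gives
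$$w_{tt}(0)=\nu\Delta_hw_1+p(R_0),\qquad w_{ttt}(0)=-\Delta_h^2w_1+\nu\Delta_hw_{tt}(0)+p'(R_0)R_t(0).\tag{7}$$
Given the other hypotheses, a bound on $\|R_t(0)\|_{H^2(\Gamma_1)}$ is therefore equivalent to the bound on $\|w_{ttt}(0)\|_{H^2(\Gamma_1)}$ asserted in (5).

### Previous work

To my knowledge, the only earlier proof of Theorem 1 is the one in [KNT]. It begins with tangential estimates, which leave boundary commutators containing $\partial_t^3q$. It then derives a wave equation for $\log R$ with inhomogeneous Neumann data and commutes it with two material derivatives. The resulting boundary integrals are handled with a second, weighted plate identity. The proof closes with elliptic estimates for the density, vorticity estimates on an extended domain, and a div–curl estimate. Damping is used throughout. The incompressible Euler–plate system is treated in [KT, AKT].

### What is new

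Our proof of Theorem 1 has no boundary error terms to estimate. It needs no wave equation, second plate identity, elliptic estimate for the density, or div–curl estimate. It rests on three observations.

1. In the unknowns $(U,q)$, the system is symmetric, and the conditions (2)–(3) commute exactly with tangential derivatives.
2. This change of unknowns costs one interior source term, which the plate energy and dissipation control.
3. The same energy identity, weighted by $X_3^2$, controls the normal part of the transport operator. The equations and the vorticity then give all normal derivatives algebraically.

Section 2 contains the whole proof. Section 3, which is not needed for Theorem 1, proves the following strengthening.

**Theorem 2.** *Theorem 1 holds for every $\nu\in[0,1]$, with $T_0$ and $K$ independent of $\nu$.*

The tools are classical. Recovering normal derivatives from the equations and the vorticity is standard for Euler flow with a characteristic boundary; see Schochet [Sc] and Trakhinin [Tr]. Secchi [Se] treated a prescribed moving boundary. Our weight plays the role of the usual conormal derivatives. Derivatives of $q$ are also paired with those of $bv$ in a formal computation for an incompressible model in [KTX, §2]. Section 3 uses a variant of Alinhac's good unknown [Al].

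### Standard facts used

We use the embeddings $H^1(\Omega)\subset L^6(\Omega)$ and $W^{1,4}(\Omega)\subset L^\infty(\Omega)$, and the trace map $H^1(\Omega)\to L^4(\Gamma_1)$. On $\Omega$ or $\mathbb T^2$, for $s>3/2$, we use that $H^s\cdot H^r\subset H^r$ for $0\le r\le s$, and that composition with a smooth function preserves bounded sets of $H^s$.

Finally, $\psi-x_3$ is obtained from $w$ by the Fourier multiplier $\sinh(|k|x_3)/\sinh|k|$, read as $x_3$ when $k=0$. This gives the usual bound
$$\|\partial_t^j(\psi-x_3)\|_{H^{s+1/2}(\Omega)}\le C\|\partial_t^jw\|_{H^s(\Gamma_1)},\qquad 0\le s\le5.\tag{8}$$

## 2. Proof of Theorem 1

Constants $C$ depend only on $M,m_0,M_0,p$. We write $\|\cdot\|$ and $\|\cdot\|_\Gamma$ for the norms of $L^2(\Omega)$ and $L^2(\Gamma_1)$.

**All multi-indices include time:** $\partial^\alpha=\partial_t^{\alpha_0}\partial_1^{\alpha_1}\partial_2^{\alpha_2}\partial_3^{\alpha_3}$. The symbol $\partial^k$ denotes any space-time derivative of order $k$. Split the multi-indices with $|\alpha|\le3$ into the tangential ones, $\mathcal T=\{\alpha_3=0\}$, and the others, $\mathcal N=\{\alpha_3>0\}$. Set
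$$Z=(v,R),\qquad Y=(v,R,\psi_t,\nabla\psi).$$
We write $\Phi(Y)$ for any smooth function of $Y$ that is defined for $m_0/2\le R\le2M_0$, $J>0$, and does not depend on the solution. The quantities $a,b,U,X,q$ have this form.

Define the plate energy, the dissipation and the full norm by
$$P=\sum_{\alpha\in\mathcal T}\big(\|\partial^\alpha w\|_\Gamma^2+\|\partial^\alpha w_t\|_\Gamma^2+\|\Delta_h\partial^\alpha w\|_\Gamma^2\big),\qquad S=\sum_{\alpha\in\mathcal T}\|\nabla_h\partial^\alpha w_t\|_\Gamma^2,$$
$$E=1+P+\sum_{|\alpha|\le3}\|\partial^\alpha Z\|^2 .$$
By Plancherel, $P$ is equivalent to $\sum_{j\le3}\|\partial_t^jw\|_{H^{5-j}}^2+\|\partial_t^4w\|_\Gamma^2$, and $\|\partial_t^4w\|_{H^1}^2\le P+S$. So (5) follows from a bound on $E+\int S$. By (8), for $|\alpha|\le3$,
$$\|\partial^\alpha Y\|^2\le CE,\qquad\|\partial^\alpha b\|^2\le C(1+P),\qquad\|\partial\partial^\alpha b\|^2\le C(1+P+S).\tag{9}$$
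In the last bound, $S$ is needed only for $\partial_t^4b$.

### Step 0. The initial norm satisfies $E(0)\le C$

Everything in this step is evaluated at $t=0$. By (4) and (7), $w_{tt}$ is bounded in $H^4$ and $w_{ttt}$ in $H^2$. By (8), $\partial_t^j(\psi_t,\nabla\psi)$ is then bounded in $H^{3-j}$ for $j\le2$.

The equations (1) have the form $Z_t=\Phi(Y)\nabla Z$. Hence
$$Z_{tt}=\Phi\nabla Z_t+\Phi'Y_t\nabla Z,\qquad Z_{ttt}=\Phi\nabla Z_{tt}+2\Phi'Y_t\nabla Z_t+(\Phi'Y_{tt}+\Phi''Y_tY_t)\nabla Z .$$
Using $H^2\cdot H^r\subset H^r$ for $r=2,1,0$, we bound successively $Z_t$ in $H^2$, $Z_{tt}$ in $H^1$ and $Z_{ttt}$ in $L^2$.

It follows that $q_{tt}=p'R_{tt}+p''R_t^2$ is bounded in $H^1(\Omega)$. Therefore $\partial_t^4w=q_{tt}-\Delta_h^2w_{tt}+\nu\Delta_hw_{ttt}$ is bounded in $L^2(\Gamma_1)$, and $E(0)\le C$.

### Step 1. The bootstrap assumption and lower-order terms

Let
$$d(t)=\sum_{|\alpha|\le2}\|\partial^\alpha Y(t)-\partial^\alpha Y(0)\|_{L^4(\Omega)}.$$
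Since $W^{1,4}\subset L^\infty$, we can fix $\delta=\delta(m_0)>0$ so that $d\le\delta$ implies $|R-R_0|\le m_0/2$ and $|J-1|\le1/2$. We work on an interval $[0,\tau]$, with $\tau\le\min\{T,1\}$, on which $d\le\delta$. By Step 0 and the Sobolev embeddings, on this interval
$$\|Y\|_{L^\infty}+\|\partial Y\|_{L^\infty}+\|\partial^2Y\|_{L^4}\le C,\tag{10}$$
and every $\Phi(Y)$ is bounded.

For $k=3,4$, let $\mathcal R_k$ denote any finite sum of products
$$\Phi(Y)\,\partial^{\beta_1}Y\cdots\partial^{\beta_n}Y,\qquad n\ge2,\quad|\beta_i|\ge1,\quad\sum_i|\beta_i|\le k .$$
These are the terms of the Leibniz and chain rules in which the derivatives do not all fall on one factor. They satisfy
$$\|\mathcal R_3\|\le C,\qquad\|\mathcal R_4\|\le CE^{1/2}.\tag{11}$$
To see this, discard the bounded factors $\Phi(Y)$ and $\partial Y$. What remains is $1$ or $\partial^2Y$ or, only when $k=4$, one of $\partial^2Y\,\partial^2Y$ and $\partial^3Y$. Now apply (9) and (10).

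In particular, any $f=\Phi(Y)$ satisfies $|f|+|\partial f|\le C$ and $\|\partial^\alpha f\|\le CE^{1/2}$ for $|\alpha|\le3$.

### Step 2. The energy inequality

**Symmetric form.** The columns of $b$ are divergence free, so $\operatorname{div}U=J\,\nabla^a\!\cdot v$. Also, (1) gives $DU=(Db)v-(RJ)^{-1}bb^T\nabla q$. Therefore
$$G\,DU+\nabla q=G(Db)v,\qquad\kappa\,Dq+\operatorname{div}U=0,$$
where
$$G=RJ\,(bb^T)^{-1},\qquad\kappa=\frac{J}{R\,p'(R)}.$$
The matrix $G$ is symmetric. Both $G$ and $\kappa$ have the form $\Phi(Y)$ and are uniformly positive. Applying $\partial^\alpha$ with $|\alpha|\le3$ gives
$$\begin{aligned}G\,D\partial^\alpha U+\nabla\partial^\alpha q&=F_\alpha,&\qquad F_\alpha&=G(D\partial^\alpha b)v+\mathcal R_4,\\ \kappa\,D\partial^\alpha q+\operatorname{div}\partial^\alpha U&=f_\alpha,&f_\alpha&=\mathcal R_4 .\end{aligned}\tag{12}$$
By (9) and (11), $\|F_\alpha\|+\|f_\alpha\|\le C(E+S)^{1/2}$.

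Put $e_\alpha=G\partial^\alpha U\cdot\partial^\alpha U+\kappa|\partial^\alpha q|^2$. Multiplying (12) by $2(\partial^\alpha U,\partial^\alpha q)$ gives
$$De_\alpha+2\operatorname{div}(\partial^\alpha q\,\partial^\alpha U)=r_\alpha,\tag{13}$$
where
$$r_\alpha=(DG)\partial^\alpha U\cdot\partial^\alpha U+(D\kappa)|\partial^\alpha q|^2+2F_\alpha\cdot\partial^\alpha U+2f_\alpha\partial^\alpha q,\qquad\|r_\alpha\|_{L^1}\le C\sqrt{E(E+S)}.$$
By (3), $X_3=0$ on $\partial\Omega$. Hence, for every smooth $f$,
$$\frac d{dt}\int_\Omega f=\int_\Omega(Df+f\operatorname{div}X).\tag{14}$$

**Tangential derivatives.** For $\alpha\in\mathcal T$, (3) gives $\partial^\alpha U_3=\partial^\alpha w_t$ on $\Gamma_1$ and $\partial^\alpha U_3=0$ on $\Gamma_0$. Integrating (13), we obtain
$$\frac d{dt}\int_\Omega e_\alpha\le-2\int_{\Gamma_1}\partial^\alpha q\,\partial^\alpha w_t+C\sqrt{E(E+S)}.\tag{15}$$
Next, apply $\partial^\alpha$ to (2), multiply by $2\partial^\alpha w_t$, integrate and sum. This gives
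$$P'+2\nu S\le2\sum_{\alpha\in\mathcal T}\int_{\Gamma_1}\partial^\alpha q\,\partial^\alpha w_t+P,\tag{16}$$
where the last term accounts for $\frac d{dt}\|\partial^\alpha w\|_\Gamma^2$. When we add (15) and (16), the boundary integrals cancel exactly.

**Other derivatives.** For $\alpha\in\mathcal N$, multiply (13) by $X_3^2$ before integrating. The weight vanishes on $\partial\Omega$, so no boundary term appears:
$$\begin{aligned}\frac d{dt}\int_\Omega X_3^2e_\alpha&=\int_\Omega\Big(X_3^2r_\alpha+\big(D(X_3^2)+X_3^2\operatorname{div}X\big)e_\alpha+2\,\partial^\alpha q\,\partial^\alpha U\cdot\nabla(X_3^2)\Big)\\&\le C\sqrt{E(E+S)}.\end{aligned}\tag{17}$$

**Vorticity.** Let $\zeta=\nabla^a\times v$, which has the form $\Phi(Y)\partial Y$. In physical coordinates, $\rho^{-1}\nabla p(\rho)$ is a gradient. So the curl of the momentum equation, pulled back by $\eta$, is the usual equation
$$D\zeta=(\zeta\cdot\nabla^a)v-(\nabla^a\!\cdot v)\,\zeta .$$
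For $|\beta|\le2$, the Leibniz rule gives $D\partial^\beta\zeta=\mathcal R_4$ and $\|\partial^\beta\zeta\|\le CE^{1/2}$. By (11) and (14),
$$\frac d{dt}\|\partial^\beta\zeta\|^2\le CE.\tag{18}$$

**Sum.** Define
$$H=1+P+\sum_{\alpha\in\mathcal T}\int_\Omega e_\alpha+\sum_{\alpha\in\mathcal N}\int_\Omega X_3^2e_\alpha+\sum_{|\beta|\le2}\|\partial^\beta\zeta\|^2 .$$
Then $H\le CE$. Adding (15)–(18), with $\nu=1$, gives $H'+2S\le C\sqrt{E(E+S)}$. By Young's inequality,
$$H'+S\le CE.\tag{19}$$

### Step 3. The energy controls all derivatives: $E\le CH$

Derivatives of $Z$ of order at most two are bounded by (10). For $|\alpha|=3$,
$$\partial^\alpha U=b\,\partial^\alpha v+(\partial^\alpha b)v+\mathcal R_3,\qquad\partial^\alpha q=p'(R)\,\partial^\alpha R+\mathcal R_3 .$$
Since $b^{-1}$ and $1/p'(R)$ are bounded, (9) and (11) give
$$\|\partial^\alpha Z\|\le CH^{1/2}\quad(\alpha\in\mathcal T),\qquad\|X_3\,\partial^\alpha Z\|\le CH^{1/2}\quad(\alpha\in\mathcal N).\tag{20}$$

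Let $N=(-\partial_1\psi,-\partial_2\psi,1)$, so that $\nabla^a=(\partial_1,\partial_2,0)+J^{-1}N\partial_3$. The third momentum equation, the continuity equation and the definition of $\zeta$ read
$$\begin{aligned}\partial_3R&=-JR\,Dv_3/p'(R),\\N\cdot\partial_3v&=-J\big(R^{-1}DR+\partial_1v_1+\partial_2v_2\big),\\N\times\partial_3v&=J\big(\zeta-(\partial_1,\partial_2,0)\times v\big).\end{aligned}$$
These determine $\partial_3Z$, because $|N|\ge1$ and $|N|^2y=(N\cdot y)N-N\times(N\times y)$ for all $y\in\mathbb R^3$. Expanding $D$, we find
$$\partial_3Z=A_0\partial_tZ+A_1\partial_1Z+A_2\partial_2Z+A_3X_3\partial_3Z+A_4\zeta,$$
with matrices $A_i$ of the form $\Phi(Y)$.

Apply $\partial^\beta$ with $|\beta|=2$. Every term in which a derivative falls on $A_i$ or $X_3$ is of type $\mathcal R_3$. The terms $X_3\partial_3\partial^\beta Z$ and $\partial^\beta\zeta$ are controlled by (20) and the definition of $H$. Hence
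$$\|\partial_3\partial^\beta Z\|\le C\big(\|\partial_t\partial^\beta Z\|+\|\partial_1\partial^\beta Z\|+\|\partial_2\partial^\beta Z\|+H^{1/2}\big).$$
Each derivative on the right contains one fewer $\partial_3$ than the one on the left. Induction on $\alpha_3$, starting from (20), gives $\|\partial^\alpha Z\|\le CH^{1/2}$ for all $|\alpha|=3$. Thus $E\le CH$.

### Step 4. Conclusion

We now have the linear inequality $H'+S\le CH$, with $H(0)\le C$. By Gronwall's lemma,
$$\sup_{[0,\tau]}E+\int_0^\tau S\,dt\le C.\tag{21}$$

For $|\alpha|\le2$, put $g=\partial^\alpha Y(t)-\partial^\alpha Y(0)$. By (9) and (21), $\|g\|\le\int_0^t\|\partial_t\partial^\alpha Y\|\,ds\le Ct$ and $\|g\|_{L^6}\le C\|g\|_{H^1}\le C$. Hölder's inequality gives $\|g\|_{L^4}\le\|g\|^{1/4}\|g\|_{L^6}^{3/4}$. Therefore
$$d(t)\le C_*t^{1/4}\quad\text{on }[0,\tau],$$
where $C_*$ depends only on $M,m_0,M_0,p$.

Take $T_0=\min\{1,(\delta/2C_*)^4\}$. For any $\tau\le T'$, the assumption $d\le\delta$ on $[0,\tau]$ then implies $d\le\delta/2$ there. Since $d$ is continuous and $d(0)=0$, the assumption holds with $\tau=T'$. So (21) proves (5).

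The bounds on $\psi$ and $b$ in (6) follow from (5) and (8). For $a$, the chain rule writes $\partial_t^ja$ as a sum of products
$$\Phi(\nabla\psi)\,\partial_t^{j_1}\nabla\psi\cdots\partial_t^{j_n}\nabla\psi,\qquad j_1+\dots+j_n=j .$$
Every factor is bounded in $H^{4.5-j}$, which is an algebra for $j\le2$. For $j=3$, all factors but at most one are bounded in $H^{2.5}$, and $H^{2.5}\cdot H^{1.5}\subset H^{1.5}$. This proves (6). $\qquad\blacksquare$

## 3. Removing the damping: proof of Theorem 2

Let $0\le\nu\le1$. Steps 0, 1 and 3 hold uniformly in $\nu$. In Step 2, the dissipation was needed only to bound the term $G(D\partial_t^3b)v$ in (12). We absorb this term into the unknown by setting
$$V=\partial_t^3U-(\partial_t^3b)v,\qquad W=\partial_t^3w,\qquad B=v_h\cdot\nabla_hW\quad\text{on }\Gamma_1,$$
where $v_h=(v_1,v_2)$.

Both $G(\partial_t^3b)Dv$ and $\operatorname{div}((\partial_t^3b)v)=\sum_{k,i}\partial_t^3b_{ki}\,\partial_kv_i$ are of type $\mathcal R_4$. So (12) and (3) become
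$$G\,DV+\nabla\partial_t^3q=\mathcal R_4,\qquad\kappa\,D\partial_t^3q+\operatorname{div}V=\mathcal R_4,\qquad V_3|_{\Gamma_1}=W_t+B,\qquad V_3|_{\Gamma_0}=0 .$$

Let $H_1$ be $H$ with $V$ in place of $\partial_t^3U$. Since $\|V-\partial_t^3U\|^2\le C(1+P)$, the quantities $H_1$, $H$ and $E$ are equivalent. The computation of Step 2 now gives
$$H_1'+2\nu S\le CE-2\int_{\Gamma_1}B\,\partial_t^3q .\tag{22}$$

Substitute $\partial_t^3q=W_{tt}+\Delta_h^2W-\nu\Delta_hW_t$ and integrate by parts on $\mathbb T^2$. This yields $\int_{\Gamma_1}B\,\partial_t^3q=\frac d{dt}\int_{\Gamma_1}W_tB+I$, where
$$\begin{aligned}I=\int_{\Gamma_1}\Big[&\tfrac12(\nabla_h\cdot v_h)\big(W_t^2-|\Delta_hW|^2\big)-W_t\,\partial_tv_h\cdot\nabla_hW\\&+\Delta_hW\Big(\Delta_hv_h\cdot\nabla_hW+2\sum_{i=1}^2\partial_iv_h\cdot\nabla_h\partial_iW\Big)+\nu\nabla_hW_t\cdot\nabla_hB\Big].\end{aligned}$$
By (10), $v$ and $\partial v$ are bounded. By the trace and Sobolev inequalities, $\Delta_hv_h$ and $\nabla_hW$ have $L^4(\Gamma_1)$ norm at most $CE^{1/2}$. Hence
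$$|I|\le CE^{3/2}+C\nu\sqrt{SE}\le CE^{3/2}+\tfrac12\nu S .\tag{23}$$

Since $\|\nabla_hW\|_\Gamma^2\le\|W\|_\Gamma\|\Delta_hW\|_\Gamma$, Young's inequality gives a constant $\Lambda=\Lambda(M,m_0,M_0,p)$ with
$$2\Big|\int_{\Gamma_1}W_tB\Big|\le\tfrac12P+\Lambda\|W\|_\Gamma^2 .$$
Therefore
$$H_2=H_1+2\int_{\Gamma_1}W_tB+\Lambda\|W\|_\Gamma^2$$
satisfies $\frac12H_1\le H_2\le CE$. By (22) and (23),
$$H_2'+\nu S\le CH_2^{3/2},\qquad H_2(0)\le C .$$

Integrating $(H_2^{-1/2})'\ge-C$, we find $T_1=T_1(M,m_0,M_0,p)>0$ such that $H_2\le C$ on $[0,\tau]$ whenever $\tau\le T_1$. Hence
$$\sup_{[0,\tau]}E+\nu\int_0^\tau S\,dt\le C .$$
This replaces (21). The rest of Step 4 applies unchanged once we also require $T_0\le T_1$. $\qquad\blacksquare$
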